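\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\epsilon{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\DL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbf I}
\newcommand{\R}{\mathbf R}
\newcommand{\id}{\mathsf e}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Large deviations for empirical entropies of random fields]
{Large deviations for empirical entropies of random fields and Sanov's theorem in the $\bar d$-metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random field with finite alphabet $A$ is observed once, on $N$ sites, and one records the frequencies of the patterns seen through a window that grows with $N$. We prove large deviation principles for the resulting empirical entropies, for Gibbs measures on $\Z^d$ or on any countable amenable group, at every temperature. This settles the multi-dimensional problem raised by Chazottes and Gabrielli. We also prove a large deviation principle for the whole estimated field: a field fitted to the pattern frequencies satisfies Sanov's theorem in Ornstein's $\bar d$-metric if and only if the window has at most $(1+o(1))\log N/\log|A|$ sites. No consistent estimator of the field, or of its entropy, has better error exponents. For the block entropy we identify the rate function for larger windows as well.
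\end{abstract}

\keywords{Entropy estimation, Gibbs measures, $\bar d$-distance, amenable groups, types}
\maketitle

\section{Introduction}

Suppose that one configuration of an unknown stationary random field is observed on $N$ sites. How reliably can its entropy, or the field itself, be recovered? The usual procedure is to slide a window over the sample, count patterns, and treat their frequencies as true probabilities. The window has to grow with $N$, because entropy is not determined by any finite marginal. For sequences, Ornstein and Weiss \cite{OW90} showed that windows of logarithmic length recover the entropy of every ergodic source. They also showed that every Bernoulli source can be recovered in the $\bar d$-distance (see also \cite{Sh}). The first result was extended to $\Z^d$ in \cite{KMSS}.

The fluctuations of these estimators have been studied in dimension one. There are central limit theorems \cite{GGG}, concentration bounds \cite{CM,SF} and rates of convergence in $\bar d$ \cite{CT}. Large deviations of estimators based on return times are treated in \cite{CR}. The work closest to ours is that of Chazottes and Gabrielli \cite{CG}. They proved large deviation principles for the empirical entropies of any $g$-measure, for blocks of length at most $(1-\epsilon)\log N/\log|A|$. Their argument counts Eulerian circuits, which are not available on $\Z^d$, and they pointed to multi-dimensional Gibbs measures as an open case. To our knowledge it has remained open. The large deviation principle for the empirical field \cite{Co,FO,Ol} does not cover it: that principle holds in the weak topology, where entropy is discontinuous.

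We solve this problem, and we remove the obstacle behind it by proving a process-level large deviation principle in the $\bar d$-topology, where entropy is continuous. The setting is an arbitrary countable amenable group, with windows of arbitrary F{\o}lner shape. Neither mixing nor uniqueness of the Gibbs measure is assumed. The results are the following.
\begin{itemize}
\item A Bernoulli field built from the pattern frequencies satisfies Sanov's theorem in $\bar d$, under a condition on the window which is necessary and sufficient (Theorem \ref{sanov}).
\item The block, conditional and relative empirical entropies satisfy large deviation principles (Theorem \ref{entropies}). For the block entropy we also treat windows beyond the threshold (Theorem \ref{allscales}).
\item These estimators are optimal. For every Gibbs source and every open set of errors, no consistent estimator has a better exponent (Theorem \ref{optimal}).
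\end{itemize}
As an illustration, the best exponent for the probability of a $\bar d$-error larger than $\epsilon$ is of order $\epsilon^{16}$ for the critical planar Ising model (Proposition \ref{ising}).

Two tools replace Eulerian circuits. Finner's inequality \cite{Fi} bounds the number of samples with given frequencies. Matheron's dead leaves model (see \cite{BGR}), combined with Shearer's inequality \cite{CGFS}, turns any distribution of patterns into a stationary field without loss of entropy. It takes over the role of the Markov extension, which has no analogue for $d\ge2$. The lower bounds use the finitely determined property \cite{OW87} and Bahadur's change of measure argument \cite{Ba}.

Section \ref{setup} fixes the definitions. The results are stated in Section \ref{main} and discussed in Section \ref{comments}. Section \ref{tools} collects the tools, Section \ref{proofs} derives the results from them, and Section \ref{app} proves the lemmas.

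\section{Preliminary definitions and notions}\label{setup}

Let $A$ be a finite set with $|A|\ge2$, and let $G$ be a countably infinite amenable group with identity $\id$. The main example is $G=\Z^d$. The group acts on $\Omega=A^G$ by $(T_gx)_v=x_{vg}$. For finite $F\subset G$ we write $x_{Fg}$ for the pattern $(x_{fg})_{f\in F}\in A^F$. A pattern $w$ is extended to a configuration $\bar w\in\Omega$ by a fixed letter. A sequence of finite sets $F_n$ is F{\o}lner if $|gF_n\triangle F_n|=o(|F_n|)$ for all $g\in G$. This forces $|F_n|\to\infty$.

Let $\M$ be the compact space of probability measures on $\Omega$, with a metric $\dist$ for the weak topology, and let $\M_s$ be the set of invariant ones. We write $\nu_F$ for the marginal of $\nu$ on $A^F$ and $\nu(\psi)$ for $\int\psi\,d\nu$.

\subsection{Gibbs measures}

A measure $\rho\in\M$ is \emph{weak Gibbs} for a continuous potential $\phi:\Omega\to\mathbb R$ if, along every F{\o}lner sequence,
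\begin{equation}\label{gibbs}
\sup_{x\in\Omega}\Big|\log\rho_{F_n}(x_{F_n})-\sum_{g\in F_n}\phi(T_gx)\Big|=o(|F_n|).
\end{equation}
By the DLR equations, every Gibbs measure of an invariant, absolutely summable interaction has this property, with $-\phi$ equal to the energy per site plus the pressure. So does every $g$-measure with a continuous positive kernel. Throughout, $\rho$ is a weak Gibbs measure. It need not be invariant.

\subsection{Entropies and the $\bar d$-distance}

We write $H$ for Shannon entropy and $D(\cdot|\cdot)$ for relative entropy. The distance $\bar d(\mu,\nu)$ between $\mu,\nu\in\M_s$ is the least probability of a disagreement at $\id$ among invariant couplings. We denote by $\B\subset\M_s$ the set of \emph{Bernoulli fields}, that is, laws of equivariant measurable functions of i.i.d.\ fields. It is always given the metric $\bar d$. We use the following known facts.

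\begin{itemize}
\item[(F1)] The entropy $h(\nu)=\lim H(\nu_{F_n})/|F_n|$ of $\nu\in\M_s$ does not depend on the F{\o}lner sequence and equals $\inf_F H(\nu_F)/|F|$. It is affine and weakly upper semicontinuous \cite{MO,DFR}.
\item[(F2)] If $\nu$ is ergodic, the mean ergodic theorem holds along every F{\o}lner sequence, and $-|F_n|^{-1}\log\nu_{F_n}(x_{F_n})\to h(\nu)$ in $L^1(\nu)$ \cite{Ki,MO}.
\item[(F3)] The distance $\bar d$ is weakly lower semicontinuous, by compactness. Entropy is uniformly $\bar d$-continuous, by Fano's inequality.
\item[(F4)] The set $\B$ is $\bar d$-closed. Each $\nu\in\B$ is ergodic and \emph{finitely determined}: if ergodic measures $\nu^j$ converge weakly to $\nu$ and $h(\nu^j)\to h(\nu)$, then $\bar d(\nu^j,\nu)\to0$ \cite[Part III]{OW87}.
\end{itemize}

By \eqref{gibbs}, the specific relative entropy of $\nu\in\M_s$ exists:
\begin{equation}\label{relent}
h(\nu|\rho)=\lim_{n\to\infty}\frac{D(\nu_{F_n}|\rho_{F_n})}{|F_n|}=-\nu(\phi)-h(\nu)\ge0 .
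\end{equation}
Let $P(\psi)=\max\{\nu(\psi)+h(\nu):\nu\in\M_s\}$ be the pressure. The variational principle \cite{MO} and \eqref{gibbs} give $P(\phi)=0$. The zeros of $h(\cdot|\rho)$ are therefore the equilibrium states of $\phi$.

\subsection{Empirical measures and entropies}

Fix two F{\o}lner sequences, the sample regions $\Lambda_n$ and the windows $F_n\ni\id$. We often drop the index $n$, and we put
\[
N=|\Lambda_n|,\qquad m=|F_n|,\qquad \Lambda^\circ=\{g:F_ng\subset\Lambda_n\},\qquad N^\circ=|\Lambda^\circ| .
\]
We always assume that
\begin{equation}\label{standing}
N^\circ/N\to1 .
\end{equation}
On $\Z^d$ this holds for $\Lambda_n=[1,n]^d$ and $F_n\subset[-k,k]^d$ with $k=k(n)=o(n)$. We call this the \emph{standard setting}.

For a sample $x\in A^{\Lambda_n}$ we abbreviate $\rho_{\Lambda_n}(x)$ to $\rho(x)$. Its empirical field and its pattern frequencies are
\[
\eta_n(x)=\frac1N\sum_{g\in\Lambda_n}\delta_{T_g\bar x},\qquad
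\pi_n(x)=\frac1{N^\circ}\sum_{g\in\Lambda^\circ}\delta_{x_{F_ng}} .
\]

\begin{definition}
The empirical block entropy and relative entropy, per site, are
\[
\hat H_n=H(\pi_n)/m,\qquad \hat D_n=D(\pi_n|\rho_{F_n})/m .
\]
Suppose that $G=\Z^d$ and $F_n=\{v\in[-k,k]^d:v\preceq0\}$, where $\preceq$ is the lexicographic order and $k=k(n)\to\infty$. Then $\hat h_n$ is the conditional entropy, under $\pi_n$, of the letter at $0$ given the other letters.
\end{definition}

We now associate a stationary field with any probability $Q$ on $A^F$. Give each $g\in G$ an exponential time $\tau_g$ of mean one and a pattern $W_g$ of law $Q$, all independent. Think of $W_g$ as painted on the ``leaf'' $Fg$. Each site $v$ lies in exactly $|F|$ leaves, and it takes its letter from the earliest one:
\[
\gamma(v)=\operatorname{argmin}\{\tau_g:v\in Fg\},\qquad Y_v=W_{\gamma(v)}\big(v\gamma(v)^{-1}\big).
\]
The law $\DL(Q)$ of $Y$ is the \emph{dead leaves field} of $Q$. It belongs to $\B$ by construction.

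\begin{definition}
The field fitted to the sample $x$ is $\hat\nu_n(x)=\DL(\pi_n(x))$.
\end{definition}

\section{Main results}\label{main}

All large deviation principles below are under $\rho$ and have speed $N$. The relevant growth condition is
\begin{equation}\label{growth}
\limsup_{n\to\infty}\frac{m\log|A|}{\log N}\le1 .
\end{equation}

\begin{theorem}[Sanov's theorem in the $\bar d$-metric]\label{sanov}
Assume \eqref{growth}. For every set $\Gamma\subset\B$, with $\bar d$-interior $\operatorname{int}\Gamma$ in $\B$,
\begin{align*}
\limsup_{n\to\infty}\frac1N\log\rho\{\hat\nu_n\in\Gamma\}&\le-\inf_{\nu\in\Gamma}h(\nu|\rho),\\
\liminf_{n\to\infty}\frac1N\log\rho\{\hat\nu_n\in\Gamma\}&\ge-\inf_{\nu\in\operatorname{int}\Gamma}h(\nu|\rho).
\end{align*}
In particular the limit exists for every open $\Gamma$. If \eqref{growth} fails, then the lower bound fails for some open $\Gamma$.
\end{theorem}

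\begin{theorem}[Large deviations for empirical entropies]\label{entropies}
Let $S_n$ be either $\hat H_n$, under \eqref{growth}, or $\hat h_n$, under the condition $|A|^m=o(N)$. Then $(\eta_n,S_n)$ satisfies the large deviation principle in $\M\times[0,\log|A|]$ with rate function
\[
\mathcal I(\nu,u)=\begin{cases}-\nu(\phi)-u&\text{if }\nu\in\M_s\text{ and }u\le h(\nu),\\+\infty&\text{otherwise.}\end{cases}
\]
The estimator $S_n$ alone satisfies it with the rate function
\[
\I(u)=\inf\{h(\nu|\rho):\nu\in\M_s,\ h(\nu)=u\},
\]
which is convex and continuous on $[0,\log|A|]$ and infinite elsewhere. The Legendre transform of $\I$ is
\begin{equation}\label{legendre}
\R(t)=\max_{\nu\in\M_s}\{\nu(\phi)+(1+t)^+h(\nu)\},
\end{equation}
which equals $(1+t)P(\phi/(1+t))$ for $t>-1$.

Under \eqref{growth}, $\hat D_n$ satisfies the large deviation principle with rate function $\mathbf J(u)=u$ for $0\le u\le-\min_{\M_s}\nu(\phi)$, and $\mathbf J(u)=+\infty$ otherwise.
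\end{theorem}

For larger windows we need to cut the sample in two. Call $(\Lambda_n)$ \emph{divisible} if for every $\lambda\in(0,1)$ there are partitions $\Lambda_n=\Lambda_n^1\cup\Lambda_n^2$ with $|\Lambda^1_n|/N\to\lambda$, such that both sequences $(\Lambda_n^i)$ are F{\o}lner and satisfy \eqref{standing}. In the standard setting a hyperplane provides such a cut. Let $h_-$ be the smallest zero of $\I$.

\begin{theorem}[Windows of any size]\label{allscales}
Suppose that $(\log N)/m\to\theta\in[0,\infty]$ and that $(\Lambda_n)$ is divisible. Then $\hat H_n$ satisfies the large deviation principle with the convex rate function
\[
\I_\theta(u)=\inf\big\{\lambda\I(v_1)+(1-\lambda)\I(v_2):\
\lambda(v_1\wedge\theta)+(1-\lambda)(v_2\wedge\theta)=u\big\},
\]
where $\lambda\in[0,1]$ and $v_1,v_2\in[0,\log|A|]$.
\end{theorem}

Thus $\I_\theta=+\infty$ beyond $\theta$. If $\theta\ge h_-$, convexity gives $\I_\theta=\I$ on $[0,\theta]$. If $\theta<h_-$, then $\I_\theta$ is the lower convex envelope of the graph of $\I$ on $[0,\theta]$ and the point $(\theta,0)$, so it ends with a linear piece.

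\begin{theorem}[Optimality]\label{optimal}
\leavevmode
\begin{itemize}
\item[(a)] Assume \eqref{growth}. Let $\tilde\nu_n:A^{\Lambda_n}\to\M_s$ be any estimators such that $\bar d(\tilde\nu_n,\nu)\to0$ in $\nu$-probability for every $\nu\in\B$. For every $\bar d$-open $\Gamma\subset\M_s$,
\[
\liminf_{n\to\infty}\frac1N\log\rho\{\tilde\nu_n\in\Gamma\}\ge\lim_{n\to\infty}\frac1N\log\rho\{\hat\nu_n\in\Gamma\}.
\]
\item[(b)] Let $S_n$ be as in Theorem \ref{entropies}. Let $\tilde S_n:A^{\Lambda_n}\to\mathbb R$ be any estimators such that $\tilde S_n\to h(\nu)$ in $\nu$-probability for every $\nu\in\B$. For every open $O\subset\mathbb R$,
\[
\liminf_{n\to\infty}\frac1N\log\rho\{\tilde S_n\in O\}\ge\lim_{n\to\infty}\frac1N\log\rho\{S_n\in O\}=-\inf_O\I .
\]
\end{itemize}
\end{theorem}

The next result identifies the best exponent for recovering the source itself.

\begin{proposition}\label{learning}
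Assume \eqref{growth} and $\rho\in\M_s$. For every $\epsilon>0$,
\[
\lim_{n\to\infty}\frac1N\log\rho\{\bar d(\hat\nu_n,\rho)>\epsilon\}=-\mathbf E(\epsilon),
\]
where $\mathbf E(\epsilon)=\inf\{h(\nu|\rho):\nu\in\M_s,\ \bar d(\nu,\rho)>\epsilon\}$. This exponent is positive for all $\epsilon>0$ if and only if $\rho$ is Bernoulli and is the only equilibrium state of $\phi$.
\end{proposition}

\begin{proposition}[Ising model]\label{ising}
Let $\rho$ be an invariant Gibbs measure of the nearest-neighbour Ising ferromagnet on $\Z^d$, with spins $\sigma_v=\pm1$, in zero field. For $y\in[-1,1]$ let $\mathbf M(y)=\min\{h(\nu|\rho):\nu(\sigma_0)=y\}$ be the rate function of the magnetization. For $0\le y\le1$,
\begin{equation}\label{diam}
\inf\{h(\nu^1|\rho)+h(\nu^2|\rho):\nu^1,\nu^2\in\M_s,\ \bar d(\nu^1,\nu^2)\ge y\}=2\mathbf M(y).
\end{equation}
If $\rho(\sigma_0)=0$, then $2\mathbf M(\epsilon)\le\mathbf E(\epsilon)\le\mathbf M(2\epsilon)$ for $0<\epsilon<1/2$. At the critical point in $d=2$, $\mathbf E(\epsilon)\asymp\epsilon^{16}$ as $\epsilon\to0$.
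\end{proposition}

\section{Comments on the results}\label{comments}

{\bf What the $\bar d$-topology adds.}
If $\Psi:\B\to\mathbb R$ is continuous and $O$ is open, Theorem \ref{sanov} gives the exact exponent of $\rho\{\Psi(\hat\nu_n)\in O\}$. Examples are the entropy of a local function of the field and the mutual information rate between two such functions. These quantities are not weakly continuous. Note also that the positive level sets of $h(\cdot|\rho)$ are not $\bar d$-compact, by Lemma \ref{approx} and (F3). The theorem therefore cannot be obtained from the weak principle by exponential tightness.

\medskip
{\bf Other fitted fields.}
The proof of the two bounds uses only three properties of $\hat\nu_n$: it takes values in $\B$, it is uniformly close to $\eta_n$ in the weak topology, and its entropy satisfies the counting condition (C1) of Section \ref{tools}. Any fitting rule with these properties obeys the same bounds. The advantage of dead leaves is that the window need not tile the group.

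\medskip
{\bf The size of the window.}
For $G=\Z$, the functions $\I$, $\R$ and $\mathbf J$ are those of \cite{CG}. Condition \eqref{growth} includes the endpoint $\epsilon=0$, which is excluded there. It cannot be weakened for $\hat H_n$ without changing the rate function, since $\hat H_n\le(\log N)/m$ while $\I(\log|A|)<\infty$. When $\theta<h_-$, the linear piece of $\I_\theta$ is realized by a sample in which one macroscopic part has low entropy and the rest is in equilibrium.

\medskip
{\bf Phase transitions.}
The function $\I$ vanishes at the entropy of every equilibrium state. For the planar Potts model with many colours, equilibrium states of different entropies coexist at the transition point \cite{KS}. By Theorem \ref{optimal}, no consistent estimator of the entropy then has all its error probabilities exponentially small in $N$. For the planar Ising model, $\R(t)=(1+t)p(\beta/(1+t))-p(\beta)$ for $t>-1$, where $p$ is Onsager's pressure. As $p$ is differentiable, $\I$ has a single zero. So at low temperature the entropy can be estimated with errors exponentially rare in $N$, although by Proposition \ref{learning} the field cannot.

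\medskip
{\bf Transport inequalities.}
The function $\mathbf E$ is the best profile in an inequality between $\bar d$ and relative entropy. Such inequalities are known to express concentration of measure; see \cite{CCR}, and \cite{MS} for the related blowing-up property. Proposition \ref{learning} and Theorem \ref{optimal} show that the same profile is the optimal statistical error exponent. The proof of \eqref{diam} compares Lipschitz functions with the magnetization through the FKG inequality. This idea goes back to Newman \cite{Ne}, and a related comparison appears in \cite{Ta}.

\medskip
{\bf What is not covered.}
Condition \eqref{gibbs} excludes hard constraints. We also do not determine the rate function of $\hat h_n$ when $|A|^m$ is of order $N$ or larger.

\section{Some combinatorial tools}\label{tools}

The first two lemmas replace the bounds on the size and on the number of type classes.

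\begin{lemma}\label{count}
For every $q:A^F\to[0,\infty)$,
\[
\sum_{x\in A^\Lambda}\ \prod_{g\in\Lambda^\circ}q(x_{Fg})^{1/m}\le|A|^{N-N^\circ}\Big(\sum_{w\in A^F}q(w)\Big)^{N^\circ/m}.
\]
\end{lemma}

Put $\delta_n=m^2/N$. Let $p_x$ be the sub-probability vector obtained from $\pi_n(x)$ by replacing all entries not exceeding $\delta_n$ by zero.

\begin{lemma}\label{coarse}
The set $\mathcal P_n=\{p_x:x\in A^{\Lambda_n}\}$ has $e^{o(N)}$ elements, whatever the size of the window.
\end{lemma}

The next two lemmas concern dead leaves. Let $V=\{f\in F:\gamma(f)=\id\}$ be the visible part of the leaf $F$. For a probability $Q$ on $A^F$, let $Q_V$ be its marginal on $V$, and put
\[
\bar Q=\frac1m\sum_{f\in F}\sum_{w\in A^F}Q(w)\,\delta_{T_f\bar w}\in\M .
\]

\begin{lemma}\label{leaves}
Uniformly in the probability $Q$ on $A^{F_n}$ and in the sample $x$:
\begin{itemize}
\item[(a)] $\dist(\DL(Q),\bar Q)\to0$ and $\dist(\overline{\pi_n(x)},\eta_n(x))\to0$. In particular, $\dist(\hat\nu_n,\eta_n)\to0$.
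\item[(b)] $H(Q)/m\le\E H(Q_V)\le h(\DL(Q))\le\E H(Q_V)+o(1)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{approx}
If $\nu\in\M_s$ and $0\le u\le h(\nu)$, there are $\nu^j\in\B$ with $\nu^j\to\nu$ weakly and $h(\nu^j)\to u$. Measures of zero entropy are weakly dense in $\M_s$.
\end{lemma}

Consider the following conditions on estimators $S_n:A^{\Lambda_n}\to[0,\log|A|]$. The first is an asymptotic Kraft inequality.
\begin{itemize}
\item[(C1)] $\sum_xe^{-NS_n(x)}\le e^{o(N)}$.
\item[(C2)] If $\eta_n(x^n)\to\nu$ along a subsequence, then $\limsup S_n(x^n)\le h(\nu)$ along it.
\end{itemize}
In (C2) the limit $\nu$ is automatically invariant, since $(\Lambda_n)$ is F{\o}lner.

\begin{lemma}\label{kraft}
\leavevmode
\begin{itemize}
\item[(a)] The estimators $\hat H_n$ and $h(\hat\nu_n)$ always satisfy {\rm(C2)}, and they satisfy {\rm(C1)} under \eqref{growth}. If $|A|^m=o(N)$, then $\hat h_n$ satisfies both.
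\item[(b)] If $S_n$ satisfies {\rm(C1)} and {\rm(C2)} and $\nu$ is ergodic, then $(\eta_n,S_n)\to(\nu,h(\nu))$ in $\nu$-probability.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lln}
If $(\log N)/m\to\theta\in[0,\infty]$ and $\nu$ is ergodic, then $\hat H_n\to h(\nu)\wedge\theta$ in $\nu$-probability.
\end{lemma}

\section{Proofs of main results}\label{proofs}

All lower bounds come from a change of measure. Let $\mu_n$ be probabilities on $A^{\Lambda_n}$ such that $N^{-1}\log(\mu_n(x)/\rho(x))\to c$ in $\mu_n$-probability. For $\epsilon>0$ and any sets $B_n$,
\[
\rho(B_n)\ge e^{-N(c+\epsilon)}\,\mu_n\big\{x\in B_n:\mu_n(x)\le e^{N(c+\epsilon)}\rho(x)\big\}.
\]
Hence
\begin{equation}\label{change}
\mu_n(B_n)\to1\quad\Longrightarrow\quad\liminf_{n\to\infty}\frac1N\log\rho(B_n)\ge-c .
\end{equation}
By \eqref{gibbs} and (F2), this applies to $\mu_n=\nu_{\Lambda_n}$ with $c=h(\nu|\rho)$ whenever $\nu$ is ergodic.

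\subsection{Proof of Theorem \ref{sanov}}

By \eqref{gibbs}, Lemma \ref{leaves}(a) and \eqref{relent}, uniformly in $x$,
\[
\rho(x)=e^{N\hat\nu_n(\phi)+o(N)}=e^{-Nh(\hat\nu_n|\rho)+o(N)}\,e^{-Nh(\hat\nu_n)} .
\]
Sum over the samples with $\hat\nu_n\in\Gamma$, and apply (C1) to $h(\hat\nu_n)$. This proves the upper bound for an arbitrary set $\Gamma$.

Now let $\nu\in\operatorname{int}\Gamma$. Lemmas \ref{kraft} and \ref{leaves}(a) show that, in $\nu$-probability, $\hat\nu_n\to\nu$ weakly and $h(\hat\nu_n)\to h(\nu)$. Every value of $\hat\nu_n$ is ergodic. By (F4), $\bar d(\hat\nu_n,\nu)\to0$ in $\nu$-probability. Thus $\nu\{\hat\nu_n\in\Gamma\}\to1$, and \eqref{change} gives the lower bound.

Finally, suppose that \eqref{growth} fails. Along a subsequence we then have $\log N\le cm\log|A|$ with $c<1$. For $Q=\pi_n(x)$ we have $H(Q)\le\log N$, so $H(Q_V)\le(|V|\wedge cm)\log|A|$. Each point of $F$ lies in $V$ with probability $1/m$, so $\E|V|=1$ and
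\[
\E H(Q_V)\le\big(1-\E(|V|-cm)^+\big)\log|A| .
\]
Choose $b>0$ with $e^{-b}>c$. Given $\tau_\id=t$, the mean of $|V|$ is $me^{-(m-1)t}$. Restricting to $t\le b/m$ and using Jensen's inequality,
\[
\E(|V|-cm)^+\ge(1-e^{-b/m})\,m(e^{-b}-c)\longrightarrow b(e^{-b}-c)>0 .
\]
By Lemma \ref{leaves}(b) there is $c'>0$ such that, for infinitely many $n$, $h(\hat\nu_n(x))\le\log|A|-c'$ for all $x$. The set $\Gamma=\{\nu\in\B:h(\nu)>\log|A|-c'\}$ is open and nonempty, and $\rho\{\hat\nu_n\in\Gamma\}=0$ for these $n$. Since $h(\cdot|\rho)$ is finite, the lower bound fails. \qed

\subsection{Proof of Theorem \ref{entropies}}

The space $\M\times[0,\log|A|]$ is compact and $\mathcal I$ is lower semicontinuous. It is therefore enough to prove the bounds for small neighbourhoods of a point $(\nu,u)$. By Lemma \ref{kraft}(a), $S_n$ satisfies (C1) and (C2).

If $\mathcal I(\nu,u)=\infty$, then by (C2) some neighbourhood of $(\nu,u)$ contains no value of $(\eta_n,S_n)$ for large $n$. Suppose then that $\mathcal I(\nu,u)<\infty$. On the event where $|\eta_n(\phi)-\nu(\phi)|<\epsilon$ and $|S_n-u|<\epsilon$,
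\[
\rho(x)\le e^{N(\nu(\phi)+u+2\epsilon)+o(N)}\,e^{-NS_n(x)} .
\]
Summing with (C1) gives the upper bound. For the lower bound, take $\nu^j$ from Lemma \ref{approx}. Any open neighbourhood of $(\nu,u)$ contains $(\nu^j,h(\nu^j))$ for large $j$, and $h(\nu^j|\rho)\to\mathcal I(\nu,u)$. We conclude with Lemma \ref{kraft}(b) and \eqref{change}.

By the contraction principle \cite{DZ}, $S_n$ has the rate function
\[
-u-\max\{\nu(\phi):\nu\in\M_s,\ h(\nu)\ge u\},\qquad 0\le u\le\log|A| .
\]
This function is finite, convex and lower semicontinuous on a compact interval, hence continuous. Its Legendre transform is \eqref{legendre}. It is clearly at most $\I(u)$. Conversely, suppose that $h(\nu)>u$. Take measures $\mu^j\to\nu$ of zero entropy and put $\lambda=u/h(\nu)$. The measures $\lambda\nu+(1-\lambda)\mu^j$ have entropy $u$ and converge to $\nu$. So the rate function equals $\I$.

By \eqref{gibbs} along $(F_n)$ and Lemma \ref{leaves}(a), uniformly in $x$,
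\[
\hat D_n=-\overline{\pi_n}(\phi)-\hat H_n+o(1)=-\eta_n(\phi)-\hat H_n+o(1).
\]
The continuous map $(\nu,u)\mapsto-\nu(\phi)-u$ coincides with $\mathcal I$ on the convex set $\{\mathcal I<\infty\}$. It maps this set onto $[0,-\min_{\M_s}\nu(\phi)]$. Contraction gives $\mathbf J$. \qed

\subsection{Proof of Theorem \ref{allscales}}

The function $\I_\theta$ is the lower convex envelope of the compact set $\{(v\wedge\theta,\I(v)):0\le v\le\log|A|\}$, because two points suffice to form such an envelope in one variable. So it is convex and lower semicontinuous. It vanishes at $u_0=h_-\wedge\theta$. For $s>0$ its Legendre transform at $-s$ is
\[
r(s)=\sup_v\{-s(v\wedge\theta)-\I(v)\}=\max\{\R(-s),-s\theta\}.
\]
For the upper bound it suffices to treat half-lines on either side of $u_0$.

\emph{Lower tail.} Put $\Phi(w)=\sum_{f\in F}\phi(T_f\bar w)$, so that $Q(\Phi)=m\bar Q(\phi)$. We claim that for $s\ge0$, uniformly over sub-probability vectors $p$ on $A^F$,
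\begin{equation}\label{partition}
Z:=\sum_we^{\Phi(w)}p(w)^s\le e^{m(\R(-s)+o(1))},
\end{equation}
where $0^0=1$. Indeed, if $Z>0$, let $Q=e^\Phi p^s/Z$. Since $\sum Q\log p\le-H(Q)$, Lemma \ref{leaves} gives
\[
\log Z\le Q(\Phi)+(1-s)H(Q)\le m\big[\DL(Q)(\phi)+(1-s)^+h(\DL(Q))+o(1)\big].
\]
Now \eqref{partition} follows from \eqref{legendre}.

Fix $s>0$ and set $q_p=e^\Phi(p^s+\delta_n^s)$. By \eqref{gibbs}, Lemma \ref{leaves}(a) and \eqref{standing},
\[
\rho(x)e^{-sN\hat H_n(x)}
=e^{o(N)}\prod_{g\in\Lambda^\circ}\big(e^\Phi\pi_n^s\big)(x_{Fg})^{1/m}
\le e^{o(N)}\sum_{p\in\mathcal P_n}\prod_{g\in\Lambda^\circ}q_p(x_{Fg})^{1/m},
\]
because $\pi_n(x)^s\le p_x^s+\delta_n^s$. Note that $\R(0)=0$ and $-m^{-1}\log\delta_n\to\theta$. Applying \eqref{partition} with the exponents $s$ and $0$, we find $\sum_wq_p(w)\le e^{m(r(s)+o(1))}$. Lemmas \ref{count} and \ref{coarse} then give
\[
\sum_x\rho(x)e^{-sN\hat H_n(x)}\le e^{Nr(s)+o(N)} .
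\]
For $u\le u_0$, Chebyshev's inequality and convex duality yield
\[
\limsup_{n\to\infty}\frac1N\log\rho\{\hat H_n\le u\}\le-\sup_{s>0}\{-su-r(s)\}=-\I_\theta(u).
\]

\emph{Upper tail.} Let $u>u_0$. If $u>\theta\wedge\log|A|$, the event $\{\hat H_n\ge u\}$ is empty for large $n$. Otherwise $h_-<u\le\theta\wedge\log|A|$. By (C2) and compactness, for large $n$ this event forces $\eta_n$ into any given neighbourhood of the compact set $\{\nu\in\M_s:h(\nu)\ge u\}$. The empirical field satisfies the large deviation principle with rate $h(\cdot|\rho)$. This follows from Theorem \ref{entropies}, applied with auxiliary windows that grow slowly enough. Hence
\[
\limsup_{n\to\infty}\frac1N\log\rho\{\hat H_n\ge u\}\le-\inf_{v\ge u}\I(v)=-\I(u)\le-\I_\theta(u).
\]

\emph{Lower bound.} Let $\lambda,v_1,v_2$ be admissible in the definition of $\I_\theta(u)$. We may assume that $0<\lambda<1$, by allowing $v_1=v_2$. By Lemma \ref{approx}, choose $\nu^i\in\B$ with $h(\nu^i)$ and $h(\nu^i|\rho)$ within $\epsilon$ of $v_i$ and $\I(v_i)$. Divide $\Lambda_n$ in proportions $\lambda$ and $1-\lambda$, and let $\mu_n=\nu^1_{\Lambda^1_n}\otimes\nu^2_{\Lambda^2_n}$.

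Both parts are F{\o}lner, so by \eqref{gibbs} $\log\rho(x)$ is the sum of the corresponding quantities for the two parts, up to $o(N)$. Therefore \eqref{change} applies with
\[
c=\lambda h(\nu^1|\rho)+(1-\lambda)h(\nu^2|\rho).
\]
Let $\pi_n^1,\pi_n^2$ be the pattern frequencies of the two parts. Then $\pi_n$ is within $o(1)$ of $\lambda\pi^1_n+(1-\lambda)\pi_n^2$ in total variation. Such a perturbation changes entropy by $o(m)$. Also, the entropy of a mixture of two laws is within $\log2$ of the weighted mean of their entropies. Lemma \ref{lln}, applied to each part, shows that
\[
\hat H_n\to\lambda\big(h(\nu^1)\wedge\theta\big)+(1-\lambda)\big(h(\nu^2)\wedge\theta\big)
\]
in $\mu_n$-probability. The limit is within $\epsilon$ of $u$. Apply \eqref{change} and let $\epsilon\to0$. \qed

\subsection{Proof of Theorem \ref{optimal}}

(a) If $\nu\in\Gamma\cap\B$, then $\nu\{\tilde\nu_n\in\Gamma\}\to1$. By \eqref{change}, the left side is at least $-\inf_{\Gamma\cap\B}h(\cdot|\rho)$. By Theorem \ref{sanov}, this number equals the right side.

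(b) In the same way, the left side is at least $-h(\nu|\rho)$ for every $\nu\in\B$ with $h(\nu)\in O$. By Lemma \ref{approx}, it is at least $-\inf_O\I$. The limit for $S_n$ exists and has this value, because $S_n$ takes its values in $[0,\log|A|]$, where $\I$ is continuous. \qed

\subsection{Proof of Proposition \ref{learning}}

Apply Theorem \ref{sanov} to the open set $\Gamma=\{\nu\in\B:\bar d(\nu,\rho)>\epsilon\}$. If $\nu\in\M_s$ and $\bar d(\nu,\rho)>\epsilon$, take $\nu^j$ from Lemma \ref{approx} with $u=h(\nu)$. By (F3) these measures eventually lie in $\Gamma$, and $h(\nu^j|\rho)\to h(\nu|\rho)$. Hence $\inf_\Gamma h(\cdot|\rho)=\mathbf E(\epsilon)$.

Suppose that $\rho\in\B$ is the only equilibrium state, and let $\nu^j\in\B$ satisfy $h(\nu^j|\rho)\to0$. Lower semicontinuity gives $\nu^j\to\rho$ weakly. Then $h(\nu^j)\to h(\rho)$ by \eqref{relent}, and $\bar d(\nu^j,\rho)\to0$ by (F4). So $\mathbf E$ is positive.

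Conversely, suppose that $\mathbf E$ is positive. Then $\rho$ is the only zero of $h(\cdot|\rho)$. Lemma \ref{approx} provides $\nu^j\in\B$ with $h(\nu^j|\rho)\to0$. They converge to $\rho$ in $\bar d$, so $\rho\in\B$ by (F4). \qed

\subsection{Proof of Proposition \ref{ising}}

The function $\mathbf M$ is even, convex and continuous on $[-1,1]$. Its Legendre transform is $c(t)=P(\phi+t\sigma_0)$. Every coupling gives
\begin{equation}\label{mag}
\bar d(\nu^1,\nu^2)\ge\tfrac12|\nu^1(\sigma_0)-\nu^2(\sigma_0)| .
\end{equation}
Taking minimizers for $\mathbf M(y)$ and $\mathbf M(-y)$, we see that the left side of \eqref{diam} is at most $2\mathbf M(y)$.

For the reverse inequality, let $\mu$ be the Ising measure with free boundary conditions in a cube $\Lambda$. Put $M=\sum_{v\in\Lambda}\sigma_v$, and let $\mu_\psi$ be the probability proportional to $e^\psi\mu$. Let $f$ be a function that changes by at most $2$ when one spin is flipped, so that $M+f$ and $M-f$ are increasing. Let $t\ge0$. Each of the measures $\mu_{\pm tf}$ has a decreasing density with respect to $\mu_{tM}$ and an increasing density with respect to $\mu_{-tM}$. The FKG inequality for $\mu_{\pm tM}$ gives, for increasing $\psi$,
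\[
\mu_{-tM}(\psi)\le\mu_{\pm tf}(\psi)\le\mu_{tM}(\psi).
\]
Apply this to $\psi=M+f$ and $\psi=M-f$. Writing $2f=(M+f)-(M-f)$, we obtain
\[
\mu_{tf}(f)-\mu_{-tf}(f)\le\mu_{tM}(M)-\mu_{-tM}(M)=2\mu_{tM}(M).
\]
Integration in $t$ gives $\log\mu(e^{tf})+\log\mu(e^{-tf})\le2\log\mu(e^{tM})$. By the variational formula for relative entropy,
\[
t\big(\nu^1(f)-\nu^2(f)\big)\le D(\nu^1_\Lambda|\mu)+D(\nu^2_\Lambda|\mu)+2\log\mu(e^{tM}).
\]
By Kantorovich duality, the supremum of $\nu^1(f)-\nu^2(f)$ is twice the least expected Hamming distance among couplings of $\nu^1_\Lambda$ and $\nu^2_\Lambda$. Divided by $|\Lambda|$, this distance has lower limit at least $\bar d(\nu^1,\nu^2)$ as $\Lambda$ grows. To see this, average optimal couplings over translations and take a weak limit. We conclude that
\[
2t\,\bar d(\nu^1,\nu^2)\le h(\nu^1|\rho)+h(\nu^2|\rho)+2c(t).
\]
Optimizing over $t\ge0$ proves \eqref{diam}.

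The choice $\nu^2=\rho$ in \eqref{diam} gives $\mathbf E(\epsilon)\ge2\mathbf M(\epsilon)$. If $\rho(\sigma_0)=0$, then \eqref{mag} and the continuity of $\mathbf M$ give $\mathbf E(\epsilon)\le\mathbf M(2\epsilon)$. At the planar critical point, the magnetization in a small field $t>0$ satisfies $c'(t)\asymp t^{1/15}$ \cite{CGN}. Hence $\rho(\sigma_0)=0$, $c(t)\asymp t^{16/15}$ and $\mathbf M(y)\asymp y^{16}$ near zero. \qed

\section{Proof of some lemmas}\label{app}

\subsection{Proof of Lemma \ref{count}}

Finner's inequality \cite{Fi} concerns nonnegative functions $f_i$ of independent variables. If each variable enters at most $m$ of the functions, then $\E\prod_if_i^{1/m}\le\prod_i(\E f_i)^{1/m}$. Apply it to uniform letters on $\Lambda$ and to the functions $q(x_{Fg})$, $g\in\Lambda^\circ$. Each has mean $|A|^{-m}\sum_wq(w)$. Multiplying by $|A|^N$ gives the claim. \qed

\subsection{Proof of Lemma \ref{coarse}}

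The vector $p_x$ has at most $b_n=\min(N/m^2,|A|^m)$ nonzero entries. Each is specified by a pattern and an integer between $1$ and $N$. Thus
\[
\log|\mathcal P_n|\le b_n\big(m\log|A|+\log(2N)\big).
\]
If $m\ge(\log N)^{2/3}$, use $b_n\le N/m^2$. Otherwise use $b_n\le|A|^m=N^{o(1)}$. In both cases the bound is $o(N)$. \qed

\subsection{Proof of Lemma \ref{leaves}}

(a) Fix a finite set $K\ni\id$ and let $F_K=\{f:Kf\subset F\}$. Then $F_K\subset F\subset K^{-1}F$, and all three sets have $(1+o(1))m$ elements. The leaf $Fg$ meets $K$ when $g^{-1}\in K^{-1}F$, and it contains $K$ when $g^{-1}\in F_K$. The earliest leaf meeting $K$ is uniform among the leaves meeting $K$. If it is $Ff^{-1}$ with $f\in F_K$, then $Y_K$ has the law $Q_{Kf}$ of $(w_{vf})_{v\in K}$ under $Q$. So the $K$-marginal of $\DL(Q)$ is within $o(1)$ of $|F_K|^{-1}\sum_{f\in F_K}Q_{Kf}$ in total variation. The same holds for $\bar Q$, by its definition.

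If $Q=\pi_n(x)$ and $f\in F_K$, then $Q_{Kf}$ is the empirical law of $x_{Kg}$ over $g\in f\Lambda^\circ$. This is a subset of $\Lambda$ with $N^\circ$ elements. So $Q_{Kf}$ is within $1-N^\circ/N$ of the $K$-marginal of $\eta_n(x)$.

(b) The first inequality is Shearer's. Order $F$ and let $W$ have law $Q$. By the chain rule,
\[
H(Q_V)\ge\sum_{f\in V}H\big(W(f)\,\big|\,W(f'),\,f'\in F,\ f'<f\big).
\]
Taking expectations gives $\E H(Q_V)\ge H(Q)/m$, since each $f$ lies in $V$ with probability $1/m$.

Let $V_g=\{f\in F:\gamma(fg)=g\}$, which has the same law as $V$. Given the times, the restrictions of $Y$ to the disjoint sets $V_gg$ are independent, with laws $Q_{V_g}$. For every finite $\Delta\subset G$ we therefore have
\[
H(Y_\Delta)\ge H(Y_\Delta\,|\,\tau)\ge|\{g:Fg\subset\Delta\}|\;\E H(Q_V).
\]
Letting $\Delta$ run through a F{\o}lner sequence, with $F$ fixed, gives the second inequality.

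For the third, fix an integer $\ell$. Put $\xi_g=\lceil\ell m\tau_g\rceil$ if $\tau_g\le\ell/m$, and $\xi_g=\infty$ otherwise. This variable is finite with probability at most $\ell/m$ and has $\ell^2$ finite values. Hence $H(\xi_\id)\to0$ as $m\to\infty$.

Call a site \emph{decided} if one of the leaves containing it has a finite value of $\xi$ strictly smaller than all the others. At an undecided site, either the first time exceeds $\ell/m$, or the first two times differ by less than $1/(\ell m)$. This has probability at most $e^{-\ell}+1/\ell$. Let $Y'$ equal $Y$ at decided sites and a fixed letter elsewhere. The laws of $Y$ and $Y'$ are then at $\bar d$-distance at most $e^{-\ell}+1/\ell$.

Given $(\xi_g)_{g\in F^{-1}\Delta}$, the pattern $Y'_\Delta$ is determined by the restrictions of the $W_g$, $g\in F^{-1}\Delta$, to known subsets of the $V_g$. Consequently
\[
H(Y'_\Delta)\le|F^{-1}\Delta|\,\big(H(\xi_\id)+\E H(Q_V)\big).
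\]
So $Y'$ has entropy at most $\E H(Q_V)+H(\xi_\id)$. Use (F3), and let first $n$ and then $\ell$ tend to infinity. \qed

\subsection{Proof of Lemma \ref{approx}}

Let $Q^1=\nu_{F_n}$. Then $\bar Q^1\to\nu$, and $h(\DL(Q^1))\ge h(\nu)$ by Lemma \ref{leaves}(b) and (F1).

Let $Q^0$ be the empirical law of $m$ independent patterns drawn from $Q^1$. For a cylinder $C$, $\bar Q^0(C)$ is an average of $m$ independent variables in $[0,1]$ with mean $\bar Q^1(C)$. We can therefore fix realizations for which $\bar Q^0\to\nu$. We have $H(Q^0)\le\log m$. Conditioning on $\tau_\id$,
\[
\mathbb P(V\ne\emptyset)\le\int_0^\infty\min\big(1,me^{-(m-1)t}\big)\,dt=\frac{1+\log m}{m-1}.
\]
Hence $\E H(Q^0_V)\to0$, and $h(\DL(Q^0))\to0$ by Lemma \ref{leaves}(b).

Put $Q^t=(1-t)Q^0+tQ^1$. By Lemma \ref{leaves}(a), $\DL(Q^t)\to\nu$ uniformly in $t\in[0,1]$. Using common times and coupling the patterns gives $\bar d(\DL(Q^t),\DL(Q^{t'}))\le|t-t'|$. So $h(\DL(Q^t))$ is continuous in $t$. If $u\ge h(\DL(Q^0))$, choose $t$ for which this entropy equals $u$. Otherwise choose $t=0$. This proves the first assertion.

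It follows that each open set $\{h<1/j\}$ is dense in $\M_s$. Baire's theorem gives the second assertion. \qed

\subsection{Proof of Lemma \ref{kraft}}

(a) By Lemma \ref{leaves}, $\hat H_n\le h(\hat\nu_n)$ and $\dist(\hat\nu_n,\eta_n)\to0$. Upper semicontinuity of $h$ gives (C2) for both estimators, and it suffices to prove (C1) for $\hat H_n$. We have
\[
e^{-N\hat H_n(x)}\le\prod_{g\in\Lambda^\circ}\pi_n(x_{Fg})^{1/m}
\le\sum_{p\in\mathcal P_n}\prod_{g\in\Lambda^\circ}\big(p(x_{Fg})+\delta_n\big)^{1/m}.
\]
Under \eqref{growth}, $\sum_w(p(w)+\delta_n)\le1+m^2|A|^m/N=e^{o(m)}$. Now (C1) follows from Lemmas \ref{count} and \ref{coarse}.

We turn to $\hat h_n$. For a probability $\pi$ on $A^F$, let $\kappa_\pi$ be a version of the conditional law of the letter at $0$ given the pattern on $F^-=F\setminus\{0\}$. Summing over the letters in decreasing lexicographic order,
\[
\sum_{x\in A^\Lambda}\prod_{g\in\Lambda^\circ}\kappa_\pi(x_g\,|\,x_{F^-+g})=|A|^{N-N^\circ}.
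\]
When $\pi=\pi_n(x)$, the product equals $e^{-N^\circ\hat h_n(x)}$. The number of values of $\pi_n$ is at most $\binom{N+|A|^m}{|A|^m}$, which is $e^{o(N)}$ if $|A|^m=o(N)$. This gives (C1).

For (C2), fix $j$. For large $n$, $\hat h_n$ is at most the conditional entropy under $\pi_n$ of the letter at $0$ given the letters at the sites $v\prec0$ of $[-j,j]^d$. If $\eta_n\to\nu$, this converges to the same quantity for $\nu$. The latter decreases to $h(\nu)$ as $j\to\infty$ \cite[Chapter 15]{Ge}.

(b) Write $h=h(\nu)$. By the mean ergodic theorem, $\eta_n\to\nu$ in probability. By (C2), for each $\epsilon>0$ there is a neighbourhood of $\nu$ such that, for large $n$, $S_n\le h+\epsilon$ whenever $\eta_n$ lies in it. In the other direction, (C1) gives
\[
\nu\big\{S_n\le h-2\epsilon,\ \nu_\Lambda(x)\le e^{-N(h-\epsilon)}\big\}\le e^{-N\epsilon}\sum_xe^{-NS_n(x)}\longrightarrow0 .
\]
By (F2), the second condition inside the braces holds with probability tending to one. \qed

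\subsection{Proof of Lemma \ref{lln}}

Write $h=h(\nu)$. The upper bound follows from $\hat H_n\le(\log N)/m$ and from (C2), as in the preceding proof. For the lower bound, put
\[
U_n(x)=\sum_{p\in\mathcal P_n}\prod_{g\in\Lambda^\circ}\big(p(x_{Fg})+\nu_F(x_{Fg})\big)^{1/m}.
\]
Lemmas \ref{count} and \ref{coarse} give $\sum_xU_n(x)\le e^{o(N)}$. Apply Markov's inequality to $U_n/\nu_\Lambda$ and use (F2). For each $\epsilon>0$, we find that $U_n\le e^{-N(h-\epsilon)}$ with probability tending to one.

Let $\langle\cdot\rangle$ denote the average over $g\in\Lambda^\circ$, and set
\[
a_g=-\frac1m\log p_x(x_{Fg})\in[0,\infty],\qquad b_g=-\frac1m\log\nu_F(x_{Fg}).
\]
The term $p=p_x$ shows that $U_n\ge\exp(-N^\circ\langle a\wedge b\rangle)$. Hence $\langle a\wedge b\rangle\ge h-\epsilon$ with probability tending to one. By stationarity and (F2) along $(F_n)$, $\langle|b-h|\rangle\to0$ in $L^1$. Therefore
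\[
\langle(h-a)^+\rangle=h-\langle a\wedge h\rangle\longrightarrow0\quad\text{in probability}.
\]
Finally, let $\theta_n=-m^{-1}\log\delta_n$, which tends to $\theta$. By the definition of $p_x$ we have $-m^{-1}\log\pi_n(x_{Fg})\ge a_g\wedge\theta_n$. Averaging over $g$,
\[
\hat H_n\ge\langle a\wedge\theta_n\rangle\ge h\wedge\theta_n-\langle(h-a)^+\rangle ,
\]
which proves the lemma. \qed

\end{document}
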